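\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed,algorithm,algorithmic}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Throughput-Optimal Multi-hop Broadcast with Polynomial Backlog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a broadcast policy for arbitrary directed networks that uses no spanning trees, no coding and no knowledge of the topology or the traffic. It runs in time polynomial in the number $n$ of nodes and in the current backlog. Its guarantee holds on every sequence of arrivals and link activations: if over every time interval the arrivals exceed the service of every cut by at most $\sigma\ge1$, then no node ever lacks more than $6n^{3/2}\sigma$ packets. No spare capacity is needed. In the random model of Sinha, Paschos and Modiano, the policy delivers at rate $\min\{\lambda,\lambda^*\}$ for every arrival rate $\lambda$, where $\lambda^*$ is the capacity. At load $1-\epsilon$ the mean backlog of a node is $O(n^{3/2}\log n/\epsilon)$, whereas the bound for their Max-Weight policy is exponential in $n$. Those authors conjectured that a multi-class version of their policy is throughput-optimal once there are enough classes. We disprove this for uniformly random tie-breaking, using a single network with $25$ nodes.
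\end{abstract}

\section{Introduction}
In the broadcast problem a source receives a stream of packets, and every node of a directed network must obtain a copy of each one. By Edmonds' theorem \cite{edmonds}, the largest sustainable rate is the minimum cut $\lambda^*$, and routing along edge-disjoint spanning trees attains it. When the links are unknown or keep changing, such trees are not available, and the policy has to decide one packet at a time. We ask how large a backlog such a policy needs, and whether it needs spare capacity.

Several dynamic policies are known to support every rate $\lambda<\lambda^*$. Massouli\'e, Twigg, Gkantsidis and Rodriguez \cite{massoulie} proved this for the local rule that forwards a random useful packet. Sinha, Paschos and Modiano \cite{spm} proved it for a Max-Weight policy $\pi^*$ with one virtual queue for each set of nodes that a packet can occupy. Their drift inequality gives a bound on the mean backlog that is exponential in $n$. To reduce the complexity they proposed a heuristic $\pi^H_k$ with $k$ in-order classes, and conjectured that it is throughput-optimal for large enough $k$. In-order policies with few counters are optimal on acyclic networks \cite{dag,dynamic}. The Universal Max-Weight policy of Sinha and Modiano \cite{umw} handles all topologies, in polynomial time for wired networks. It computes minimum-weight spanning trees of a known graph, and its guarantee for the physical queues is rate stability below capacity.

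Guarantees on arbitrary input sequences are known in related settings. For a single commodity, balancing algorithms remain stable against an adversary who saturates the network \cite{abbs,akk}; the cut condition that we use goes back to \cite{mr,akk}. Random linear network coding is optimal on every fixed activation sequence \cite{hkm}. For a known static undirected graph and a finite batch of packets, routing is within a factor $O(\log n)$ of the optimal completion time \cite{egp}. We know of no earlier broadcast policy without coding that has bounded backlog whenever the cut condition holds. Our contributions are the following.

(1) We introduce the \emph{densest-first} policy $\pi^D$. On every input its largest backlog is within a factor $6n^{3/2}$ of that of the best clairvoyant policy. This is an online counterpart of Edmonds' theorem.

(2) In the model of \cite{spm}, we show that $\pi^D$ has the optimal throughput below, at and above capacity. Below capacity its backlog is polynomial in $n$ and has an exponential tail.

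(3) We show that $\pi_k^H$ with uniformly random tie-breaking is not throughput-optimal, however large $k$ is.

(4) We extend (1) to wireless networks with any link-activation rule.

Some of our tools are borrowed. The cut counts $X_S$ appear in the stability proof of \cite{massoulie}. Uncrossing tight cuts is the idea of Lov\'asz's proof of Edmonds' theorem \cite{lovasz}, and invariants that bound the load of a set in terms of its size are used in \cite{akk}. The nested dense sets are an instance of the principal partition of a supermodular function \cite{fujishige}. Linear growth of overloaded Max-Weight networks is studied in \cite{shah}.

Section \ref{sec:model} describes the model and gives lower bounds. Section \ref{sec:policy} presents the policy and the main theorem. Section \ref{sec:heuristic} treats the multi-class conjecture, Section \ref{sec:wireless} treats interference, and Section \ref{sec:conclusion} lists what remains open. The longer proofs are in the Appendix.

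\section{System Model}\label{sec:model}
\subsection{Network Model}
The network is a directed graph $\mathcal G(V,E)$ with $n\ge2$ nodes, $m$ edges and source $\rr$. We use the mini-slots of \cite{spm}. In mini-slot $t=1,2,\dots$ at most one edge $e(t)=(a,b)$ is active, and the policy may copy one packet from $a$ to $b$. Then $A(t)$ new packets arrive at $\rr$. The network starts empty. Let $R_v(t)$ be the number of distinct packets that node $v$ has received by the end of mini-slot $t$. The \emph{backlog} of $v$ is
\[
B_v(t)=\sum_{u\le t}A(u)-R_v(t).
\]
Unless we say otherwise, the sequences $e(t)$ and $A(t)$ are arbitrary, and may be chosen by an adversary who watches the policy. In the \emph{random model} of \cite{spm}, the edges $e(t)$ are independent and uniform on $E$. The arrivals are i.i.d.\ with mean $\lambda/m$ and independent of the edges. A slot is $m$ mini-slots, so $\lambda$ is the arrival rate per slot.

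\subsection{Broadcast-Capacity and Burstiness}
A \emph{cut} is a set $S$ with $\rr\in S\subsetneq V$. An edge $(a,b)$ \emph{leaves} $S$ if $a\in S$ and $b\notin S$. The broadcast-capacity $\lambda^*$ of the random model is the least number of edges leaving a cut \cite{edmonds,spm}. In that model we assume $\lambda^*\ge1$. A policy is \emph{throughput-optimal} if, for each $\lambda<\lambda^*$, every node receives packets at rate $\lambda$ in probability.

For an interval $I$ of mini-slots, let $A(I)=\sum_{u\in I}A(u)$, and let $D_S(I)$ be the number of $u\in I$ for which $e(u)$ leaves $S$.

\begin{definition}[Burstiness]
The burstiness of a real sequence $A'$ up to time $t$ is
\[
\sigma_t(A')=\max\big\{A'(I)-D_S(I):\ S\text{ a cut},\ I\subseteq[1,t]\text{ a possibly empty interval}\big\}.
\]
\end{definition}

\begin{framed}
\begin{lemma}[Lower Bounds]\label{lem:lower}
\emph{(i)} Under every policy, even one that knows the future, $\max_{v,\,u\le t}B_v(u)\ge\sigma_t(A)$.

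\emph{(ii)} For all integers $n\ge2$ and $\sigma\ge1$ there is an input of burstiness at most $\sigma$ on which every policy has a backlog of at least $(n-1)\sigma$.
\end{lemma}
\end{framed}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

\section{A Broadcast Policy $\pi^D$ with Polynomial Backlog}\label{sec:policy}
The policy tries to move a packet out of every congested cut that the active edge leaves. There may be exponentially many such cuts, and only one packet can be sent. We show that a single packet serves all the cuts that matter, and that a densest-subgraph computation finds it.

\subsection{Definitions and Notations}
The \emph{replica set} $F_p$ of a packet $p$ is the set of nodes that hold it. As in \cite{spm}, $Q_F$ is the number of packets with replica set $F\ne V$. For a cut $S$, let
\[
X_S=\sum_{F\subseteq S}Q_F
\]
be the number of packets that have not yet left $S$. In particular $B_v=X_{V\setminus\{v\}}$ for $v\neq\rr$. Checking one packet at a time shows that, whenever $S$, $T$ and $S\cup T$ are cuts,
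\begin{equation}\label{eq:super}
X_{S\cup T}+X_{S\cap T}\ge X_S+X_T .
\end{equation}

\begin{definition}[Core and Rank]
Fix an edge $(a,b)$ with $b\ne\rr$. For an integer $\gamma\ge0$, the \emph{core} $T_\gamma$ is the largest maximizer of
\[
X_T-\gamma|T|\qquad\text{over}\qquad\{\rr,a\}\subseteq T\subseteq V\setminus\{b\}.
\]
The \emph{rank} of a packet $p$ that $a$ holds and $b$ lacks is $\sup\{\gamma:F_p\subseteq T_\gamma\}$.
\end{definition}

By \eqref{eq:super} a union of maximizers is a maximizer, so the core is well defined. The cores are nested. Indeed, let $\gamma<\gamma'$, $T=T_\gamma$ and $T'=T_{\gamma'}$. Optimality of $T'$ and $T$, together with \eqref{eq:super}, gives
\[
\gamma'|T'\setminus T|\le X_{T'}-X_{T\cap T'}\le X_{T\cup T'}-X_T\le\gamma|T'\setminus T|,
\]
so $T'\subseteq T$. Also $T_0=V\setminus\{b\}$, and $T_\gamma=\{\rr,a\}$ for $\gamma>B_b$.

\begin{algorithm}[h]
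\caption{The Densest-First Policy $\pi^D$}
In each mini-slot, given the vector $\bm Q$ and the active edge $(a,b)$:
\begin{algorithmic}[1]
\STATE If $b$ has every packet that $a$ has, idle.
\STATE Otherwise send a packet of highest rank. Break ties by a fixed order on replica sets.
\end{algorithmic}
\end{algorithm}

The policy has no parameters and never consults $E$. Finding $T_\gamma$ is a maximum-weight closure problem: choosing a replica set $F\not\ni b$ earns $Q_F$ and forces the choice of its nodes, and each node other than $\rr$ and $a$ costs $\gamma$. Such a problem is solved by one minimum cut computation \cite{picard}. By binary search on $\gamma$, a decision takes $O(\log(2+B_b))$ minimum cuts in graphs with $O(n+B_b)$ vertices.

\subsection{System Dynamics}
A transmission never increases $X_S$. It decreases $X_S$ by one when the active edge leaves $S$ and the packet sent has $F_p\subseteq S$. In this case we say that $S$ is \emph{served}. Thus
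\begin{equation}\label{eq:dyn}
X_S(t)=X_S(t-1)+A(t)-\one\{S\text{ is served in mini-slot }t\}.
\end{equation}
We compare $X$ with a process in which every activation leaving $S$ counts as service.

\begin{definition}[Envelope]
Let $\sigma\ge1$. Nonnegative functions $h_0,h_1,\dots$ on the cuts, defined up to a finite or infinite horizon, form a \emph{$\sigma$-envelope} if for all $t$ and all cuts $S,S'$,
\begin{align}
h_t(S)&\ge h_{t-1}(S)+A(t)-\one\{e(t)\text{ leaves }S\},\label{eq:env1}\\
|h_t(S)-h_t(S')|&\le\sigma\,|S\triangle S'|.\label{eq:env2}
\end{align}
\end{definition}
Envelopes are used only in the analysis. The policy does not know them.

\subsection{Relationship between Envelopes and Backlog}
Fix $\sigma\ge1$ and an integer $\beta\ge0$. The parameter $\beta$ is needed only in Section \ref{sec:wireless}, and is $0$ until then. For $1\le i\le n-1$ and $0\le s\le n-1$, put
\[
w_i=\beta+2\sigma+2\sigma\sqrt n+\frac{4\sigma}{\sqrt n}(n-1-i),\qquad g(s)=\sum_{i=1}^s w_i .
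\]
Then $g$ is increasing and concave, and
\begin{equation}\label{eq:g}
g(n-1)+\sigma\le\beta n+2\sigma n+4\sigma n^{3/2}\le \beta n+6\sigma n^{3/2}.
\end{equation}

\begin{framed}
\begin{lemma}[Tight Cuts are Served]\label{lem:key}
Let $h\ge0$ satisfy \eqref{eq:env2}, and suppose that $X_U\le g(|U|)+h(U)$ for every cut $U$. Let $S$ be a cut with $X_S>g(|S|)+h(S)-1$, and let $(a,b)$ leave $S$. Then some core $T_\gamma$ of $(a,b)$ is contained in $S$ and contains the replica sets of more than $\beta$ packets held by $a$.
\end{lemma}
\end{framed}
\begin{proof}
Let $s=|S|$, $\gamma=\lceil w_s+\sigma\rceil+1$ and $T=T_\gamma$. Note that $w_s+\sigma+1\le\gamma\le w_s+3\sigma$.

We first show that $T\subseteq S$. Let $j=|T\setminus S|$. The set $S\cap T$ competes in the maximization that defines $T$, and $S\cup T$ is a cut because it misses $b$. By \eqref{eq:super}, the hypotheses and the concavity of $g$,
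\[
\gamma j\le X_T-X_{S\cap T}\le X_{S\cup T}-X_S<(w_s+\sigma)j+1 .
\]
Since $\gamma\ge w_s+\sigma+1$, this forces $j=0$.

Now let $d=|S\setminus T|$, and let $N$ be the number of packets with $a\in F_p\subseteq T$. The set $S$ also competes in the maximization, so
\[
X_T\ge X_S-\gamma d>g(s)+h(S)-1-\gamma d .
\]
We also have
\[
X_T-N\le g(s-d-1)+h(S)+\sigma(d+1).
\]
If $a\ne\rr$, this is the hypothesis for the cut $T\setminus\{a\}$, combined with \eqref{eq:env2}. If $a=\rr$, the left side is zero. Subtracting, we obtain
\begin{align*}
N&>\sum_{i=0}^{d}w_{s-i}-1-\gamma d-\sigma(d+1)
\ \ge\ w_s-2\sigma+\sum_{i=1}^d\Big(\frac{4\sigma i}{\sqrt n}-4\sigma\Big)\\
&\ge w_s-2\sigma+\frac{2\sigma d^2}{\sqrt n}-4\sigma d
\ \ge\ w_s-2\sigma-2\sigma\sqrt n\ \ge\ \beta.\qedhere
\end{align*}
\end{proof}

\begin{framed}
\begin{lemma}[An Envelope Bounds the Backlog]\label{lem:env}
Under $\pi^D$, every $\sigma$-envelope satisfies $X_S(t)\le g(|S|)+h_t(S)$ for all cuts $S$ and all $t$ up to its horizon.
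\end{lemma}
\end{framed}
\begin{proof}
The claim holds at $t=0$. Assume it at $t-1$ for all cuts, and fix $S$. If $e(t)$ does not leave $S$, or if $X_S(t-1)\le g(|S|)+h_{t-1}(S)-1$, the claim at $t$ follows from \eqref{eq:dyn} and \eqref{eq:env1}. Otherwise Lemma \ref{lem:key} gives a core $T_\gamma\subseteq S$ and a packet of rank at least $\gamma$. The packet $p$ that is sent also has rank at least $\gamma$. The cores are nested, so $F_p\subseteq T_\gamma\subseteq S$. Hence $S$ is served, and \eqref{eq:dyn} and \eqref{eq:env1} again give the claim.
\end{proof}

Different choices of the envelope give the three parts of our main theorem.

\begin{framed}
\begin{theorem}[Throughput and Backlog of $\pi^D$]\label{thm:main}
On every network, $\pi^D$ has the following properties.

\emph{(a)} For every input, every $t$ and every node $v$,
\[
B_v(t)\le 6n^{3/2}\max\{1,\sigma_t(A)\}.
\]
More generally, $R_v(t)\ge A'([1,t])-6n^{3/2}\max\{1,\sigma_t(A')\}$ for every real sequence $0\le A'\le A$.

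\emph{(b)} In the random model, for every $\lambda>0$, almost surely
\[
\min_v\ \liminf_{T\to\infty}R_v(mT)/T=\min\{\lambda,\lambda^*\}.
\]

\emph{(c)} In the random model with Bernoulli or Poisson arrivals and $\lambda=(1-\epsilon)\lambda^*$, $0<\epsilon<1$, the chain $\bm Q(t)$ is positive recurrent. For all $v$, $t$ and $y\ge0$,
\[
\Prob\Big(B_v(t)>\frac{24\,n^{3/2}\ln(60n)}{\epsilon}+y\Big)\le60\,e^{-\epsilon y/4},
\qquad
\E B_v(t)\le\frac{26\,n^{3/2}\ln(60n)}{\epsilon}.
\]
\end{theorem}
\end{framed}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

By part (a) and Lemma \ref{lem:lower}(i), $\pi^D$ has bounded backlog on every input on which any policy does. By part (c), its mean memory and mean running time per mini-slot are polynomial in $n$ and $1/\epsilon$. The proof of (b) uses only the convergence of the empirical arrival and activation rates. It therefore also covers ergodic time-varying topologies, with $\lambda^*$ the minimum cut of the mean activation rates.

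\section{The Multi-Class Broadcasting Heuristic}\label{sec:heuristic}
\subsection{The Policy $\pi_k^H$}
The heuristic of \cite{spm} assigns each arriving packet to one of $k$ classes, uniformly at random. When $(a,b)$ is active, each class \emph{offers} its oldest packet that $b$ lacks, provided that $a$ holds this packet. An offered packet with replica set $F$ has weight $Q_F-Q_{F\cup\{b\}}$, where $Q$ counts the packets of all classes. An offer of maximum weight is sent if that weight is positive. No rule for ties is fixed in \cite{spm}. We break them uniformly at random among the maximizing classes.

\subsection{A Counterexample to the Conjecture}
For $L\ge4$, the network $\mathcal G_L$ consists of $\rr$ and two disjoint \emph{gadgets}. A gadget has nodes $x_i,y_i,z_i$, $1\le i\le L$, and the edges
\[
(\rr,x_i),\quad(x_i,y_j),\quad(y_i,z_j),\quad(z_i,x_j)\qquad(1\le i,j\le L).
\]
The graph has $6L+1$ nodes and no parallel or opposite edges. Its capacity is $\lambda^*=L$. Indeed, each $y_i$ has in-degree $L$. Conversely, for each $j$ take, in both gadgets, the edge $(\rr,x_j)$, all edges out of $x_j$ and $y_j$, and the edges $(z_j,x_i)$ with $i\ne j$. This gives $L$ edge-disjoint spanning trees. Put
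\[
\lambda_L=\frac{6L\,(2L^3+4L+1)}{(L-1)(2L^3+11L^2+6)}.
\]
Then $\lambda_L<6$, because $9L^3-15L^2+5L-6>0$. Also $\lambda_4=116/31<4$ and $\lambda_5<4$. So $\lambda_L<\lambda^*$ for all $L\ge4$.

\begin{framed}
\begin{theorem}[Instability of $\pi^H_k$]\label{thm:counter}
Let $L\ge4$, and suppose that $k\ge4L^4$ or that $k$ is a positive multiple of $2L$. Run $\pi_k^H$ on $\mathcal G_L$ in the random model, from the empty state, with Poisson arrivals of rate $\lambda_L$. With positive probability no packet ever reaches all nodes, and every node other than $\rr$ misses a fixed positive fraction of the arrivals. Hence $\pi_k^H$ is not throughput-optimal on $\mathcal G_L$.
\end{theorem}
\end{framed}
\begin{proof}
See Appendix \ref{app:counter}.
\end{proof}

For $L=4$ this is one network with $25$ nodes on which every $k\ge1024$ fails. As $L$ grows, the failure occurs at a fraction $O(1/n)$ of the capacity. The theorem also covers $k=m=2L(3L+1)$, which is the order suggested by the simulations in \cite{spm}. It concerns the rule $\pi_k^H$, and does not contradict the existence of an optimal multi-class policy based on fixed trees, which is shown in \cite{spm}.

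The cause of the failure is that a class can reorder two nodes only when they hold equally many of its packets. We put each class in an order that enters its gadget through $L-1$ source edges, although one would do. These edges become overloaded, so the gaps between nodes grow and the orders never change. Meanwhile, packets waiting to enter the other gadget always lose the comparison of weights.

\section{Wireless Interference}\label{sec:wireless}
Now let time be slotted. In each slot an arbitrary set of edges is active, chosen for instance by a scheduler that respects interference constraints. Arrivals come at the end of the slot. A packet received in a slot cannot be forwarded in that slot. Let $\beta$ bound the number of edges into one node that are active in the same slot, so that $\beta\le n-1$ in a simple graph.

We run $\pi^D$ on the active edges one after another, and update the replica sets as soon as a transmission is scheduled. On $(a,b)$ we send a packet of highest rank among those that $a$ held when the slot began.

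\begin{framed}
\begin{corollary}\label{cor:wireless}
Suppose that some policy, with the same arrivals and activations, keeps all backlogs at most $B$ up to slot $t$, where $B\ge1$. Then $\pi^D$ keeps them at most $6n^{3/2}B+\beta n$ up to slot $t$.
\end{corollary}
\end{framed}
\begin{proof}
Split each slot into one mini-slot per active edge, followed by a mini-slot that has the arrivals and no edge. At most $\beta$ packets at $a$ are unavailable. Lemma \ref{lem:key} supplies more than $\beta$ packets, so Lemma \ref{lem:env} still holds. By \eqref{eq:g}, Theorem \ref{thm:main}(a) then holds with the additional term $\beta n$.

If an interval $I$ of mini-slots contains exactly the arrivals of slots $s,\dots,s'$, then it contains all activations of slots $s+1,\dots,s'$. These are the only activations that can take those arrivals out of a cut $S$ by the end of slot $s'$. Applied to the other policy, this gives $A(I)-D_S(I)\le B$. So the burstiness is at most $B$.
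\end{proof}

Thus $\pi^D$ is throughput-optimal when it is run on the activations of any policy whose backlog is almost surely $o(t)$ below capacity, such as that of \cite{umw}. We do not propose a new activation rule.

\section{Conclusion and Future Work}\label{sec:conclusion}
The cut condition alone suffices for online broadcast with bounded backlog, and the densest-first policy achieves this with polynomial resources. The multi-class Max-Weight heuristic can fail far below capacity.

We have not determined the optimal dependence on $n$. For burstiness $\sigma$, the best possible backlog lies between $(n-1)\sigma$ and $6n^{3/2}\sigma$. The dependence on $\sigma$ is therefore optimal, but a factor of order $\sqrt n$ remains. Like $\pi^*$, our policy uses the global state, and it would be useful to have a local rule with the same guarantee. Finally, Theorem \ref{thm:counter} leaves open whether a different tie-breaking rule can make $\pi_k^H$ throughput-optimal.

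\begin{thebibliography}{99}
\bibitem{akk} E.~Anshelevich, D.~Kempe and J.~Kleinberg. Stability of load balancing algorithms in dynamic adversarial systems. \emph{STOC}, 2002.
\bibitem{abbs} B.~Awerbuch, P.~Berenbrink, A.~Brinkmann and C.~Scheideler. Simple routing strategies for adversarial systems. \emph{FOCS}, 2001.
\bibitem{edmonds} J.~Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.
\bibitem{egp} G.~Emdin, R.~Guerraoui and A.~Paramonov. On the completion time of broadcast. arXiv:2611.37489, 2026.
\bibitem{fujishige} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.}, 5, 1980.
\bibitem{hkm} B.~Haeupler, M.~Kim and M.~M\'edard. Optimality of network coding in packet networks. arXiv:1102.3569, 2011.
\bibitem{lovasz} L.~Lov\'asz. On two minimax theorems in graph. \emph{J. Combin. Theory Ser. B}, 21, 1976.
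\bibitem{massoulie} L.~Massouli\'e, A.~Twigg, C.~Gkantsidis and P.~Rodriguez. Randomized decentralized broadcasting algorithms. \emph{INFOCOM}, 2007.
\bibitem{mr} S.~Muthukrishnan and R.~Rajaraman. An adversarial model for distributed dynamic load balancing. DIMACS Technical Report 98-40, 1998.
\bibitem{picard} J.-C.~Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Science}, 22, 1976.
\bibitem{shah} D.~Shah and D.~Wischik. Fluid models of congestion collapse in overloaded switched networks. \emph{Queueing Systems}, 69, 2011.
\bibitem{umw} A.~Sinha and E.~Modiano. Optimal control for generalized network-flow problems. arXiv:1611.08641, 2016.
\bibitem{dag} A.~Sinha, G.~Paschos, C.-P.~Li and E.~Modiano. Throughput-optimal multihop broadcast on directed acyclic wireless networks. \emph{IEEE/ACM Trans. Netw.}, 25(1):377--391, 2017.
\bibitem{spm} A.~Sinha, G.~Paschos and E.~Modiano. Throughput-optimal multi-hop broadcast algorithms. \emph{MobiHoc}, pages 51--60, 2016. arXiv:1604.00446.
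\bibitem{dynamic} A.~Sinha, L.~Tassiulas and E.~Modiano. Throughput-optimal broadcast in wireless networks with dynamic topology. arXiv:1604.00576, 2016.
\end{thebibliography}

\section{Appendix}
\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
The source has zero backlog, so we fix $v\ne\rr$ throughout.

\subsubsection{Part I: Arbitrary Inputs and Throughput}
Fix $t$ and $A'$, and let $\sigma=\max\{1,\sigma_t(A')\}$. For $u\le t$ define $Y_0(S)=0$ and
\begin{align*}
Y_u(S)&=\big(Y_{u-1}(S)+A'(u)-\one\{e(u)\text{ leaves }S\}\big)^+,\\
h_u(S)&=Y_u(S)+A([1,u])-A'([1,u]).
\end{align*}
Then $Y_u(S)$ is the maximum of $A'(I)-D_S(I)$ over the possibly empty intervals $I$ ending at $u$. So $0\le Y_u(S)\le\sigma$. This gives \eqref{eq:env2}, and \eqref{eq:env1} is immediate. By Lemma \ref{lem:env} and \eqref{eq:g},
\[
B_v(t)\le 6\sigma n^{3/2}+A([1,t])-A'([1,t]),
\]
which proves (a).

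For (b), take $A'=\min\{1,\lambda^*/\lambda\}\,A$. By the strong law, almost surely $A'([1,u])/u\to\min\{\lambda,\lambda^*\}/m$, and for each cut $D_S([1,u])/u$ converges to a limit of at least $\lambda^*/m$. The deviations from these linear functions are $o(t)$, uniformly in $u\le t$. Hence $\sigma_t(A')=o(t)$, and (a) gives the lower bound on the rate. The upper bound holds because no node receives more packets than arrive, and a node outside a minimum cut $S$ receives at most $D_S([1,t])$.

\subsubsection{Part II: An Envelope for the Random Model}
Set $\alpha=\epsilon/2$, $\theta=\epsilon/4$ and $\sigma=\theta^{-1}\ln(60n)$. Define
\[
H_t(S)=\max\ \sum_{u=s+1}^{t}\Big(A(u)-\one\{e(u)\text{ leaves }S_u\}-\sigma|S_u\triangle S_{u+1}|\Big),
\]
where the maximum is over $0\le s\le t$ and over cuts $S_{s+1},\dots,S_t$, with $S_{t+1}=S$. The choice $s=t$ shows that $H_t\ge0$. Extending an optimal sequence by one mini-slot gives \eqref{eq:env1}, and the triangle inequality gives \eqref{eq:env2}. So $H$ is a $\sigma$-envelope, and
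\begin{equation}\label{eq:BH}
B_v(t)\le6\sigma n^{3/2}+H_t(V\setminus\{v\}).
\end{equation}

To bound $H$ we need an estimate for a single cut. Let $p=\lambda^*/m$, $\mu=\epsilon p/4$ and $\nu=\theta\mu=\epsilon^2p/16$. For each cut $S$ fix a set $E_S$ of exactly $\lambda^*$ edges leaving it, and let
\[
\xi_S(u)=A(u)-\one\{e(u)\in E_S\}+\mu .
\]
For Bernoulli or Poisson arrivals,
\[
\ln\E e^{\alpha\xi_S}\le(1-\epsilon)p(e^\alpha-1)+p(e^{-\alpha}-1)+\alpha\mu
\le p\big(-\epsilon\alpha+\tfrac32\alpha^2\big)+\alpha\mu=0 .
\]
Moreover $-\alpha\,\E\xi_S=3\epsilon^2p/8=6\nu$.

Consider the reflected walk $W_0=0$, $W_{l+1}=(W_l+\xi)^+$, driven by independent copies $\xi$ of $\xi_S$. Let $f(z)=e^{\alpha z}-1-\alpha z$. Since $f\ge0=f(0)$, we have $f(z^+)\le f(z)$, and therefore
\[
\E[f(W_{l+1})\mid W_l]\le f(W_l)+6\nu .
\]
It follows that $e^{-\nu l}(f(W_l)+6)$ is a nonnegative supermartingale. For an integer $x\ge0$, let $\tau$ be the first $l\ge0$ with $\alpha W_l\ge x$. Optional stopping gives
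\begin{equation}\label{eq:hit}
\E e^{-\nu\tau}\le\frac{6}{e^x+5-x}\le7e^{-x}.
\end{equation}

\subsubsection{Part III: The Tail of the Envelope}
Read time backwards from $t$, and continue before mini-slot $1$ with fictitious i.i.d.\ mini-slots. Any change of cut can be made one node at a time through cuts, by first deleting nodes and then adding nodes. So if $H_t(S)>y\ge0$, there are cuts $U_0=S,U_1,\dots,U_j$, each differing from the previous one in one node, and consecutive, possibly empty, intervals $I_0,\dots,I_j$ going back from $t$, such that
\[
\sum_{i=0}^j\big(\xi_{U_i}(I_i)-\mu|I_i|\big)-j\sigma>y .
\]
Here $\xi_U(I)=\sum_{u\in I}\xi_U(u)$. Put $x_i=\max\{0,\lfloor\alpha\,\xi_{U_i}(I_i)\rfloor\}$.

The sequences $(U_i)$ and $(x_i)$ determine stopping times as follows. Run the reflected walk of $U_0$ until $\alpha W\ge x_0$, which takes time $\tau_0$. Then start the walk of $U_1$ from zero, and run it for the time $\tau_1$ until $\alpha W\ge x_1$, and so on. By induction,
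\[
\tau_0+\dots+\tau_i\le|I_0|+\dots+|I_i|.
\]
Indeed, a reflected walk that starts no later than $I_i$ is at least $\xi_{U_i}(I_i)^+$ at the end of $I_i$. Since $\alpha\,\xi_{U_i}(I_i)<x_i+1$ and $\theta/\alpha=1/2$, we conclude that
\begin{equation}\label{eq:event}
\sum_{i=0}^j\Big(\frac{x_i+1}{2}-\nu\tau_i\Big)>\theta\sigma j+\theta y .
\end{equation}

Now regard $(U_i)$ and $(x_i)$ as fixed. By Markov's inequality, the strong Markov property and \eqref{eq:hit}, the event \eqref{eq:event} has probability at most
\[
e^{-\theta\sigma j-\theta y}\prod_{i=0}^j7e^{(1-x_i)/2}.
\]
We have $\sum_{x\ge0}7e^{(1-x)/2}<30$, and there are at most $n^j$ sequences $(U_i)$. A union bound gives
\[
\Prob(H_t(S)>y)\le e^{-\theta y}\sum_{j\ge0}30^{j+1}n^j(60n)^{-j}=60e^{-\theta y}.
\]
With \eqref{eq:BH} this is the tail bound in (c). Integrating gives $\E H_t(S)\le4(1+\ln60)/\epsilon\le2n^{3/2}\ln(60n)/\epsilon$, and hence the bound on the mean.

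The policy never idles when it has a useful packet. So from any state, a period without arrivals in which the edges of a spanning tree are activated often enough empties the network, and this has positive probability. The states reachable from the empty state therefore form an irreducible chain. Since $\E\sum_FQ_F(t)\le\sum_v\E B_v(t)$ is bounded in $t$, the chain is positive recurrent. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:lower}}\label{app:lower}
(i) Let $v\notin S$. A packet that arrives during $I$ and reaches $v$ by the end of $I$ uses an activation in $I$ that leaves $S$. So at the end of $I$ we have $B_v\ge A(I)-D_S(I)$.

(ii) Take a directed path on $n$ nodes that starts at $\rr$. In each round activate the last edge $\sigma$ times, then the preceding edge $\sigma$ times, and so on back to the first edge. Let $\sigma$ packets arrive at the end of the round. An interval with $j\ge1$ batches of arrivals contains $j-1$ complete rounds, and some edge of the path leaves each cut. So the burstiness is at most $\sigma$. A packet advances at most one hop per round. Hence after round $n-1$ the last node has none of the $(n-1)\sigma$ packets. \hfill$\blacksquare$

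\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}
We describe a ray of states on which the classes follow wasteful orders. We then show that the policy can reach a distant point of the ray, and that it stays near the ray forever with positive probability. Constants in $O(\cdot)$ depend only on $k$ and $L$.

\subsubsection{Part I: Chains and a Growth Direction}
A \emph{type} $\tau$ is a gadget together with an index $j\in\{1,\dots,L\}$. It orders the nodes of that gadget as
\[
x_j,\,x_{j+1},\dots,x_{j+L-2},\quad y_1,\dots,y_L,\quad z_1,\dots,z_L,\quad x_{j-1},
\]
with indices modulo $L$. Its \emph{chain} is $F_0^\tau\subset\dots\subset F_{3L}^\tau$, where the set $F_i^\tau$ of \emph{level} $i$ consists of $\rr$ and the first $i$ nodes. All types share level $0$, and the types of one gadget share level $3L$. All other sets in the chains are distinct. Divide the classes among the $2L$ types so that each type has $k_\tau\ge\lfloor k/2L\rfloor$ classes.

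\emph{Move} $i$ of type $\tau$ takes a packet from $F_{i-1}^\tau$ to $F_i^\tau$. Its weight is $Q_{F_{i-1}^\tau}-Q_{F_i^\tau}$. Moves $1,\dots,L-1$ are \emph{critical}. A critical move can use only the edge from $\rr$, and each edge $(\rr,x)$ can carry exactly one critical move $i$ for each $i=1,\dots,L-1$. For the other moves of a type with index $j$ we designate the edges $(x_j,y_l)$, $(y_j,z_l)$ and $(z_1,x_{j-1})$. No edge is designated twice.

In all states considered below, every packet lies on the chain of its class. Call a class \emph{started} if it has a packet at each level $1,\dots,3L-1$. On edges into its own gadget, a started class offers only moves of its chain. On the edges $(\rr,x)$ of the other gadget it offers its oldest packet. We call this offer an \emph{exit}. Its weight is the number of packets in one set of level $3L-1$ or $3L$, because no packet has the enlarged replica set. The class offers nothing on the remaining edges.

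Let the vector $\bm q$, indexed by the sets in the chains, have the value
\[
q_i=1+2(L-1-i)^+
\]
at each set of level $i$. With $\bm q$ in place of $\bm Q$, critical moves have weight $2$ and all other moves have weight $0$. For $1\le i\le 3L$ put
\[
f_i=\frac1L+\sum_{l=i}^{3L-1}q_l=\frac1L+3L-i+(L-1-i)^+(L-i),
\]
and define $\rho$ by
\[
\frac1\rho=\sum_{i=1}^{L-1}f_i=\frac{(L-1)(2L^3+11L^2+6)}{6L}.
\]
Suppose that every type performs move $i$ at rate $\rho f_i$ per slot. Then each edge $(\rr,x)$ is exactly filled by critical moves, and each designated edge has load at most $\rho f_1\le1$. Every set of level $i\ge1$ grows at rate $\rho q_i$. So does the set $\{\rr\}$, because
\[
\rho(2Lf_1+q_0)=\rho(2L^3+4L+1)=\lambda_L .
\]

Finally, let $\phi=\sum_{i=1}^{3L}q_i=L^2+2$, so that $\lambda_L=\rho(2L\phi+1)$. We have
\begin{equation}\label{eq:share}
\lambda_L/k>\rho\phi/k_\tau\qquad\text{for every type }\tau .
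\end{equation}
This is clear if $2L$ divides $k$. Otherwise it follows from $k_\tau\ge(k-2L+1)/2L$ and $k\ge4L^4>(2L-1)(2L\phi+1)$.

\subsubsection{Part II: Reaching the Ray from the Empty State}
Let $N_i^c$ be the number of packets of class $c$ at level $i$. We claim that for every large integer $M$ the policy reaches, with positive probability, a state with
\begin{equation}\label{eq:start}
\bm Q=M\bm q,\qquad N_0^c=Mq_0/k+O(1),\qquad N_i^c-N_i^{c'}=O(1),
\end{equation}
for all $i\geq1$ and all classes $c,c'$ of the same type. It suffices to give a finite sequence of arrivals, labels, activations and tie-breaks that leads to such a state.

The sequence consists of \emph{sweeps}. Between sweeps the following will hold, for some integers $K,P\ge0$. Each class is started or has no packets. Sets of the same level hold equally many packets. Every set of level at least $L-1$ holds $K$ packets. Every critical move has weight $P$ or $P+1$. Initially $K=P=0$.

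A sweep of depth $d\in\{0,\dots,L-2\}\cup\{3L\}$ adds one packet to every set of level at most $d$. Choose one class of each type, and treat the types one after another. For $i=\min\{d,3L-1\},\dots,1$, in this order, let a packet of the chosen class arrive, and \emph{escort} it to level $i$ by activating the edges of moves $1,\dots,i$ in turn. If $d=3L$, the first type of each gadget begins with an additional escort to level $3L$. At the end of the sweep, let one packet of a started class arrive and stay at $\rr$. Each arrival is placed at the end of the mini-slot of the preceding move, and the very first is placed in mini-slot $1$.

A sweep of depth $d\le L-2$ increases the weight of move $d+1$ by one. We use it only with started classes, when this weight is $P$ and $K\le P+1$. A sweep of depth $3L$ increases $K$ by one, leaves the weights of all moves unchanged, and starts the chosen classes. We use it only when $K\le P$.

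We check that the policy can follow each escort. The escorted class offers the intended move, since the level from which the move starts is nonempty. It may send an older packet of that level, which has the same effect on the counts. An escort visits only sets that have not yet been raised in this sweep. So the intended move has weight one more than at the start of the sweep: at least $P+1$ if it is critical, and $1$ otherwise. Every other class with packets is started. On the active edge, a class of the same type can only offer the same move. A class of another type offers a critical move of weight at most $P+1$, a noncritical move of weight at most $0$, or an exit of weight at most $P+1$. Critical moves and exits occur only on edges from $\rr$. The intended move therefore has positive and maximum weight, and the tie-break selects it with positive probability.

One sweep of each depth $0,\dots,L-2$ raises all critical weights from $P$ to $P+1$. Begin with a sweep of depth $3L$, and then raise the critical weights to $k$. Next, use sweeps of depth $3L$ until all classes are started, which leaves $K\le k$. Then raise the critical weights to $2M$, and finally raise $K$ to $M$. In these last two stages choose the classes of each type cyclically, separately for each depth, and label the packets that stay at $\rr$ cyclically among all classes. The resulting state satisfies \eqref{eq:start}.

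\subsubsection{Part III: Staying near the Ray}
Restart time at a state satisfying \eqref{eq:start}. Put $\bm b=\rho\bm q/m$, $u_0=Mm/\rho$ and $u=u_0+t$, so that $\bm Q(0)=u_0\bm b$. Call a state \emph{locked} if all packets lie on their chains, $N_i^c\ge1$ for all $c$ and all $0\le i<3L$, and every critical move has greater weight than every exit. In a locked state the policy never sends an exit. On each edge it performs a chain move of maximum weight if that weight is positive, and idles otherwise.

Consider all randomized rules that, on each edge, either idle or perform a chain move that the edge can carry. Let $\mathcal V$ be the set of their mean increments of $\bm Q$ per mini-slot, arrivals included. In a locked state the mean increment $\bm v$ of the policy minimizes $\langle\bm Q,\cdot\rangle$ over $\mathcal V$. By Part I, $\bm b\in\mathcal V$. Moreover $\bm b$ minimizes $\langle\bm q,\cdot\rangle$ over $\mathcal V$, because its rule fills every edge $(\rr,x)$ with moves of $\bm q$-weight $2$, and all moves on other edges have $\bm q$-weight $0$. Hence
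\begin{equation}\label{eq:mono}
\langle\bm Q-u\bm b,\ \bm v-\bm b\rangle=\langle\bm Q,\bm v-\bm b\rangle-u\langle\bm b,\bm v-\bm b\rangle\le0 .
\end{equation}

Let $\bm\Delta(t)$ be the vector with the following coordinates:
\begin{itemize}
\item those of $\bm Q(t)-u\bm b$;
\item $N_i^c-k_\tau^{-1}\sum_{c'\text{ of type }\tau}N_i^{c'}$, for each class $c$, of type $\tau$, and each $1\le i\le3L$;
\item for each class, its number of arrivals since the restart minus $\lambda_Lt/(mk)$.
\end{itemize}
By \eqref{eq:start}, $\|\bm\Delta(0)\|=O(1)$. In a locked state the classes of one type make identical offers, so a move of that type is made by a uniformly random one of them. The coordinates of the last two kinds therefore have mean increment zero. All increments have bounded second moments. With \eqref{eq:mono}, this gives a constant $C$, independent of $M$, such that in a locked state
\begin{equation}\label{eq:drift}
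\E\big[\|\bm\Delta(t+1)\|^2\mid\text{past}\big]\le\|\bm\Delta(t)\|^2+C .
\end{equation}

Choose $\eta>0$ small in terms of $k$ and $L$, and then choose $M$ large. We claim that the state remains locked as long as $\|\bm\Delta\|\le\eta u$. We argue by induction on $t$. Only chain moves have been made so far, so all packets lie on their chains. Critical moves have weight $2\rho u/m+O(\eta u)$, and exits have weight $\rho u/m+O(\eta u)$. For $1\le i<3L$ we have $N_i^c=\rho q_iu/(mk_\tau)+O(\eta u)\ge1$.

It remains to check level $0$. No packet leaves level $3L$. So the number of packets of type $\tau$ that have left level $0$ since the restart is at most the increase of $\sum_{i=1}^{3L}Q_{F_i^\tau}$, which is $\rho\phi t/m+O(\eta u)$. Consequently
\[
N_0^c(t)\ge\frac{Mq_0}{k}+\Big(\frac{\lambda_L}{k}-\frac{\rho\phi}{k_\tau}\Big)\frac tm-O(\eta u)-O(1).
\]
By \eqref{eq:share} the first two terms are at least a fixed positive multiple of $u$. So $N_0^c(t)\ge1$, and the claim follows.

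Stop the process at the first time that $\|\bm\Delta\|>\eta u$. By \eqref{eq:drift} and the inequality $(u+1)^{-2}+(u+1)^{-1}\le u^{-1}$, the stopped process $\|\bm\Delta(t)\|^2/u^2+C/u$ is a nonnegative supermartingale. The maximal inequality gives
\[
\Prob\big(\|\bm\Delta(t)\|>\eta u\text{ for some }t\big)\le\frac1{\eta^2}\Big(\frac{\|\bm\Delta(0)\|^2}{u_0^2}+\frac C{u_0}\Big),
\]
which is less than $1$ for large $M$.

So with positive probability the state stays locked forever. On this event no packet ever enters the gadget that does not belong to its class. Thus no packet reaches all nodes, and each node other than $\rr$ misses all packets of the classes of the other gadget. By the strong law, these are a fixed positive fraction of the arrivals. \hfill$\blacksquare$

\end{document}
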